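\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Realizable sets of measures of maximal entropy]{Realizable sets of measures of maximal entropy for topological suspension semi-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\MME}{\operatorname{MME}}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\begin{abstract}
For any compact topological dynamical system with finite positive entropy, we characterize the sets of invariant measures which lift to the set of measures of maximal entropy of a suspension semi-flow with continuous roof function. In particular, every such suspension has a measure of maximal entropy if and only if the entropy map is upper semi-continuous. Without semi-continuity the characterization is transfinite, and we show that no Borel condition can replace it. Over the full shift, an arbitrarily small perturbation of any roof function makes the ergodic measures of maximal entropy fully supported and isomorphic to any prescribed finite or countable list of ergodic flows of the correct entropy.
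\end{abstract}

\maketitle

\section{Introduction}

Changing the roof function of a suspension semi-flow preserves its orbits but can change its measures of maximal entropy (MME). We determine how far this can go. Call a set $F$ of invariant measures for a compact topological dynamical system $(X,f)$ \emph{realizable} if, for some continuous roof function, the MMEs of the suspension are exactly the lifts of the measures in $F$. Kucherenko and Thompson \cite{KT2} proved that if the entropy map is upper semi-continuous, then the set of MMEs of any closed subsystem $Y$ with positive entropy is realizable. In Theorem \ref{main} we drop both the semi-continuity and the subsystem. We give a necessary and sufficient condition for an \emph{arbitrary} set to be realizable over an \emph{arbitrary} system with finite positive entropy.

The theorem has three parts. The first concerns the empty set. Upper semi-continuity of entropy is the classical sufficient condition for MMEs and equilibrium states to exist. We prove the converse: if it fails at even one measure, then some continuous potential has no equilibrium state and some suspension has no MME. The second part characterizes the non-empty realizable sets by a transfinite sequence of envelopes of the entropy map. The third treats the upper semi-continuous case, where it gives the optimal size of the time change needed to realize a set. In the setting of \cite{KT2}, the infimum of $\max\rho/\min\rho$ over the realizing roof functions $\rho$ is $\htop(f)/\htop(f|_Y)$.

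One would like a simpler condition in the second part, at least for subsystems. The natural candidate is upper semi-continuity of entropy at the MMEs of $Y$. Theorem \ref{trees} shows that nothing of this kind can work. Even when $Y$ is a full shift, no fixed countable stage of the transfinite sequence suffices, and the ambient systems for which the conclusion of \cite{KT2} holds do not form a Borel set.

We can also prescribe the measure-preserving flow which an MME defines (Theorem \ref{cohomology}). This leads to a universality result. Quas and Soo \cite{QS1} embedded systems of smaller entropy in suspension flows over shifts of finite type. We show that \emph{every} ergodic flow of finite positive entropy occurs as the unique MME of a suspension flow over the full shift, with full support. In fact, any finite or countable list of ergodic flows occurs as the complete list of ergodic MMEs, after an arbitrarily small change of any roof function with the matching entropy (Corollary \ref{universal}). Iommi and Velozo \cite{IV} had shown that a small change can produce either a unique MME or uncountably many ergodic ones.

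We now compare our results and methods with earlier work. For subshifts of a full shift, explicit roof functions and potentials were constructed in \cite{KT1,CKQ}. When entropy is upper semi-continuous, Israel and Phelps \cite{IP} identified the sets of equilibrium states as the closed faces on which entropy is continuous; see also \cite{Ph}. The qualitative statement in the third part of Theorem \ref{main} is their result adapted to roof functions, and what we add there is the sharp estimate. Walters \cite{W2} showed that the tangents to the pressure at a potential are all equilibrium states exactly when entropy is upper semi-continuous at these tangents. Our converse assumes only that each potential has one equilibrium state. It is an analogue of James's weak compactness theorem, and it rests on an inequality of Simons \cite{Si}.

Without semi-continuity, the closest work is that of Hedges \cite{He}. He proved that an ergodic measure $\mu$ is the unique equilibrium state of a continuous potential if and only if the function $t(\nu-\mu)\mapsto t(h(\nu)-h(\mu))$, $t\ge0$, is upper semi-continuous at zero. He also showed by an example that upper semi-continuity of $h$ at $\mu$ is not enough. Our criterion extends his separation argument from one ergodic measure to arbitrary sets, and the proof of Theorem \ref{trees} iterates the mechanism of his example along a tree. The transfinite sequence is an instance of Banach's iterated weak$^\ast$ sequential closures, and it resembles the one used by Boyle and Downarowicz \cite{BD} for symbolic extensions. Finally, Theorem \ref{cohomology} refines Ko\v{c}ergin's theorem \cite{Ko} that integrable functions are cohomologous to continuous ones; see also \cite{OS}. The refinement controls the integrals with respect to all invariant measures, which keeps the set of MMEs fixed.

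Background material and the entropy envelopes appear in \S\ref{s.prelim}. The three theorems are stated and proved in \S\ref{s.main}, and \S\ref{s.shift} contains the applications to the full shift.

\section{Preliminaries}\label{s.prelim}

\subsection{Entropy, pressure and convexity}
Throughout, $f$ is a continuous self-map of a compact metric space $X$ with $0<\htop(f)<\infty$. The space $C(X)$ carries the supremum norm, and its dual $C^\ast(X)$ of finite signed measures carries the weak$^\ast$ topology. We write $m(\phi)=\int\phi\,dm$ and $S_n\phi=\sum_{k<n}\phi\circ f^k$. Let $\M(f)$ be the set of invariant probability measures and let $h(\mu)$ be the entropy of $\mu\in\M(f)$. The \emph{pressure} of $\phi\in C(X)$ is
\[
P(\phi)=\sup_{\mu\in\M(f)}\{h(\mu)+\mu(\phi)\},
\]
and the measures attaining the supremum are the \emph{equilibrium states} of $\phi$. A convex set $F\subset\M(f)$ is a \emph{face} if $\mu,\nu\in\M(f)$ both lie in $F$ whenever a proper convex combination of them does.

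The entropy map $h$ is affine and Borel. We extend it linearly to the invariant signed measures, recalling that the Jordan parts $m^\pm$ of such a measure are invariant. Set $\iota(x)=h(\mu_x)$ if the empirical measures of $x$ converge to a measure $\mu_x$, and $\iota(x)=0$ otherwise. Then $\iota:X\to[0,\htop(f)]$ is Borel, and the ergodic decomposition of entropy \cite[Theorem 8.4]{W1} gives
\begin{equation}\label{iota}
h(\mu)=\mu(\iota)\qquad\text{for all }\mu\in\M(f).
\end{equation}

Besides the Hahn--Banach theorem, we use two results from functional analysis. The first is the following consequence of the Krein--\v{S}mulian theorem: in the dual of a separable Banach space, a convex set which is weak$^\ast$ sequentially closed is weak$^\ast$ closed. The second is Simons' inequality.

\begin{prop}[{\cite[Lemma 2]{Si}}]\label{simons}
Let $(g_n)$ be a uniformly bounded sequence of real functions on a set $B$. Suppose that $\sum p_ng_n$ attains its supremum on $B$ whenever $p_n\ge0$ and $\sum p_n=1$. Then
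\[
\sup_B\,\limsup_{n\to\infty} g_n\ \ge\ \inf\Big\{\sup_B g: g\in\operatorname{conv}\{g_1,g_2,\dots\}\Big\}.
\]
\end{prop}

\subsection{Suspension semi-flows}\label{s.flows}
A \emph{roof function} is a continuous function $\rho:X\to(0,\infty)$. The suspension semi-flow $\Phi_\rho$ moves points upward at unit speed in the space $\{(x,s):0\le s\le\rho(x)\}$, where $(x,\rho(x))$ is identified with $(f(x),0)$. Its invariant probability measures are the \emph{lifts} $\tilde\mu=(\mu\times{\rm Leb})/\mu(\rho)$ of the measures $\mu\in\M(f)$. By Abramov's formula \cite{Ab}, the entropy of $\tilde\mu$ is $h(\mu)/\mu(\rho)$, so
\begin{equation}\label{abramov}
\htop(\Phi_\rho)=\sup_{\mu\in\M(f)}\frac{h(\mu)}{\mu(\rho)}.
\end{equation}
Let $\MME(\rho)\subset\M(f)$ be the set of measures attaining this supremum. The realizable sets are thus the sets $\MME(\rho)$. If $\htop(f)$ were $0$ or $\infty$, then $\MME(\rho)$ would not depend on $\rho$, so our standing assumption excludes only trivial cases.

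It follows from \eqref{abramov} that $c=\htop(\Phi_\rho)$ is the unique solution of $P(-c\rho)=0$, and that
\begin{equation}\label{contact}
\MME(\rho)=\{\mu\in\M(f):h(\mu)=c\,\mu(\rho)\}
\end{equation}
is the set of equilibrium states of $-c\rho$.

If $f$ is invertible and $\mu\in\M(f)$, the same construction gives a measure-preserving \emph{special flow} over $(X,f,\mu)$ under any positive $g\in L^1(\mu)$. It is the quotient of the vertical flow on $X\times\R$ by the map $(x,s)\mapsto(f(x),s-g(x))$. If $g-\rho=w-w\circ f$ almost everywhere for a measurable $w$, then $(x,s)\mapsto(x,s-w(x))$ induces an isomorphism between this flow and $(\Phi_\rho,\tilde\mu)$.

\subsection{Entropy envelopes}
Let $F\subset\M(f)$ be non-empty and convex, and consider the convex cone
\[
\cC_F=\{a\nu-b\mu: a,b\ge0,\ \nu\in\M(f),\ \mu\in F\}.
\]
We define a non-decreasing family of functions $H^F_\alpha:C^\ast(X)\to[-\infty,\infty]$, indexed by the ordinals $\alpha\le\omega_1$. Let $H^F_0=h$ on $\cC_F$ and $H_0^F=-\infty$ elsewhere. Put
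\[
H^F_{\alpha+1}(m)=\sup\Big\{\limsup_{n\to\infty}H^F_\alpha(m_n): (m_n)\text{ is a sequence converging to }m\Big\},
\]
and $H^F_\gamma=\sup_{\alpha<\gamma}H^F_\alpha$ for limit ordinals $\gamma$. We write $H^F=H^F_{\omega_1}$. This function is dual to the closed convex set
\[
\cA_F=\{\phi\in C(X):\nu(\phi)\ge h(\nu)\text{ for all }\nu\in\M(f),\text{ with equality for all }\nu\in F\}.
\]

\begin{prop}\label{duality}
The set $\cA_F$ is non-empty if and only if $H^F(0)=0$. In that case,
\begin{equation}\label{support}
H^F(m)=\inf_{\phi\in\cA_F}m(\phi)\qquad\text{for all }m\in C^\ast(X).
\end{equation}
\end{prop}

\begin{proof}
If $\phi\in\cA_F$, then $H^F_0(m)\le m(\phi)$ for all $m$, and by induction $H^F(m)\le m(\phi)$. Since $H^F_0(0)=0$, this gives $H^F(0)=0$ and one inequality in \eqref{support}.

Conversely, suppose that $H^F(0)=0$. Let $\Gamma_\alpha=\{(m,t)\in C^\ast(X)\times\R:t\le H^F_\alpha(m)\}$. A pair $(m,t)$ lies in $\Gamma_{\alpha+1}$ exactly when $(m,t-\delta)$ is the limit of a sequence in $\Gamma_\alpha$ for every $\delta>0$. For a limit ordinal $\gamma$, it lies in $\Gamma_\gamma$ exactly when $(m,t-\delta)\in\bigcup_{\alpha<\gamma}\Gamma_\alpha$ for every $\delta>0$. Since $\Gamma_0$ is a convex cone, induction shows that $\Gamma=\Gamma_{\omega_1}$ is a convex cone.

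Suppose that $(m_n,t_n)\in\Gamma$ converge to $(m,t)$. There is a single countable $\alpha$ with $t_n-1/n\le H^F_\alpha(m_n)$ for all $n$, so $t\le H^F_{\alpha+1}(m)$. Thus $\Gamma$ is sequentially closed, and it is closed by the Krein--\v{S}mulian theorem.

Given $(m,t)\notin\Gamma$, the Hahn--Banach theorem now provides $\psi\in C(X)$ and $a\in\R$ with
\[
at>m(\psi)\qquad\text{and}\qquad at'\le m'(\psi)\ \text{ for all }(m',t')\in\Gamma.
\]
We have $a\ge0$ because $(0,-1)\in\Gamma$. For the point $(0,1)\notin\Gamma$ we get $a>0$, and hence a function $\phi_0=\psi/a$ in $\cA_F$. For a general $(m,t)\notin\Gamma$, the functions $\phi_k=(\phi_0+k\psi)/(1+ka)$ lie in $\cA_F$, and $m(\phi_k)<t$ for large $k$. This proves the other inequality in \eqref{support}.
\end{proof}

\begin{lem}\label{faces}
Let $F$ be a non-empty closed face.
\begin{enumerate}
\item[(a)] An invariant signed measure $m$ lies in $\cC_F$ if and only if $m^-$ is a non-negative multiple of a measure in $F$. Outside $\cC_F$ we have $H^F=-\infty$.
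\item[(b)] If $h$ is upper semi-continuous on $\M(f)$ and $h|_F$ is continuous, then $H^F=H^F_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m=a\nu-b\mu\in\cC_F$, then $m^-$ is invariant and $m^-\le b\mu$. Since $F$ is a face, the description of $\cC_F$ follows.

Suppose that $m_n\in\cC_F$ converge to $m$. By the uniform boundedness principle, the Jordan decompositions have the form $m_n=a_n\nu_n-b_n\mu_n$ with $a_n,b_n$ bounded and $\mu_n\in F$. Choose a subsequence which realizes $\limsup h(m_n)$ and along which $a_n,b_n,\nu_n,\mu_n$ converge to $a,b,\nu,\mu$. Then $m=a\nu-b\mu\in\cC_F$. So $\cC_F$ is sequentially closed, and (a) follows by induction. Under the hypotheses of (b) we also get $\limsup h(m_n)\le ah(\nu)-bh(\mu)=h(m)$. Hence $H^F_1=H^F_0$, and the transfinite sequence is constant.
\end{proof}

For an ergodic measure $\mu$, the condition $H^{\{\mu\}}_1(0)=0$ says precisely that $h$ is upper semi-continuous at $\mu$. One implication follows by taking $m_n=\nu_n-\mu$. For the other, note that if $m=0$ in the argument above, then $a=b$, and either $a=0$ or $\nu=\mu$.

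\section{Main Results}\label{s.main}

\subsection{The realizable sets}

\begin{thm}\label{main}
Let $(X,f)$ be a compact topological dynamical system with $0<\htop(f)<\infty$.
\begin{enumerate}
\item The following are equivalent: the entropy map is upper semi-continuous; every $\phi\in C(X)$ has an equilibrium state; every suspension semi-flow over $(X,f)$ has an MME. Thus the empty set is realizable exactly when the entropy map is not upper semi-continuous.
\item A non-empty set $F\subset\M(f)$ is realizable if and only if it is convex, $h>0$ on $F$, $H^F(0)=0$, and
\begin{equation}\label{strict}
H^F(-\nu)<-h(\nu)\qquad\text{for all }\nu\in\M(f)\setminus F.
\end{equation}
Condition \eqref{strict} always holds when $F$ is a closed face.
\item If the entropy map is upper semi-continuous, the realizable sets are the non-empty closed faces $F$ for which $h|_F$ is continuous and positive. Given such a face and a roof function $r$, let
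\[
c=\min_{\mu\in F}\frac{h(\mu)}{\mu(r)},\qquad \lambda=\frac{\htop(\Phi_r)}{c}.
\]
For every $\varepsilon>0$ there is a roof function $\rho$ with
\[
\MME(\rho)=F,\qquad \htop(\Phi_\rho)=c,\qquad r-\varepsilon<\rho<\lambda r+\varepsilon.
\]
The constant $\lambda$ is optimal: if $F\subset\MME(\rho)$, then $\max(\rho/r)\ge\lambda\min(\rho/r)$.
\end{enumerate}
\end{thm}

To recover the main theorem of \cite{KT2}, let $F$ be the set of MMEs of a closed subsystem $Y$ with positive entropy. This is a face on which $h$ is constant and positive. If the entropy map is upper semi-continuous, then $F$ is non-empty and closed. Part (3) with $r=1$ shows that $F$ is realizable, and that the infimum of $\max\rho/\min\rho$ is $\htop(f)/\htop(f|_Y)$. Parts (1) and (2) settle all other cases. For instance, if $Y$ has a unique MME, then $F$ is realizable if and only if $H^F(0)=0$.

\begin{proof}
(1) Upper semi-continuity gives equilibrium states by compactness, and equilibrium states give MMEs by \eqref{contact}. It remains to assume that $h$ is not upper semi-continuous and to find a suspension with no MME.

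Choose $\delta>0$ and measures $\nu_k\to\nu$ in $\M(f)$ with $h(\nu_k)\ge h(\nu)+2\delta$. By \eqref{iota} and the Vitali--Carath\'eodory theorem, there is a lower semi-continuous function $\ell\ge\iota$ with $\nu(\ell)<h(\nu)+\delta$. Truncating, we may assume that $\ell\le\htop(f)$. Take non-negative continuous functions $\phi_n$ increasing pointwise to $\ell$, and define $g_n(\mu)=h(\mu)-\mu(\phi_n)$ on $\M(f)$. These functions are uniformly bounded, and
\begin{equation}\label{limit}
\lim_{n\to\infty}g_n(\mu)=\mu(\iota)-\mu(\ell)\le0\qquad\text{for every }\mu\in\M(f).
\end{equation}
Now let $p_n\ge0$ with $\sum p_n=1$. The function $\phi=\sum p_n\phi_n$ is continuous and $0\le\phi\le\ell$. Therefore
\begin{equation}\label{gap}
\begin{split}
\sup_{\M(f)}\sum_n p_ng_n=P(-\phi)&\ge\limsup_{k\to\infty}\big(h(\nu_k)-\nu_k(\phi)\big)\\
&\ge h(\nu)+2\delta-\nu(\ell)>\delta.
\end{split}
\end{equation}
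By \eqref{limit} and \eqref{gap}, the conclusion of Proposition \ref{simons} fails. So its hypothesis fails, which means that for some choice of $(p_n)$ the function $-\phi$ has no equilibrium state. Put $\rho=\phi+P(-\phi)$. Then $\rho>\delta$ by \eqref{gap}, and $P(-\rho)=0$. Hence $\MME(\rho)$ is the set of equilibrium states of $-\rho$, which is empty.

(2) Suppose that $F=\MME(\rho)$, and rescale $\rho$ so that $\htop(\Phi_\rho)=1$. By \eqref{contact}, $F$ is convex, $h>0$ on $F$, and $\rho\in\cA_F$. Proposition \ref{duality} gives $H^F(0)=0$, and it gives $H^F(-\nu)\le-\nu(\rho)<-h(\nu)$ for $\nu\notin F$.

Conversely, assume the conditions in (2). By Proposition \ref{duality}, $\cA_F$ is non-empty. Choose a dense sequence $(\psi_n)$ in $\cA_F$ and weights $p_n>0$ with $\sum p_n=1$ and $\sum p_n\|\psi_n\|<\infty$. Then $\psi=\sum p_n\psi_n$ lies in $\cA_F$. If $\nu\notin F$, then \eqref{support} and \eqref{strict} show that $\nu(\psi_n)>h(\nu)$ for some $n$. Thus
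\begin{equation}\label{exact}
\nu(\psi)=h(\nu)\ \text{ for }\nu\in F,\qquad \nu(\psi)>h(\nu)\ \text{ for }\nu\in\M(f)\setminus F.
\end{equation}
Since $h>0$ on $F$, we have $\nu(\psi)>0$ for all $\nu\in\M(f)$. It follows that $S_N\psi>0$ everywhere for some $N$. Otherwise there would be points $x_N$ with $S_N\psi(x_N)\le0$, and a limit of their empirical measures would be invariant and give $\psi$ a non-positive integral. The roof function $\rho=S_N\psi/N$ has the same integrals as $\psi$, so $\MME(\rho)=F$ by \eqref{exact}.

If $F$ is a closed face and $\nu\notin F$, then $H^F(-\nu)=-\infty$ by Lemma \ref{faces}(a), so \eqref{strict} holds.

(3) By (1), a realizable set is non-empty. By \eqref{contact}, it is the zero set of a non-negative, affine, lower semi-continuous function, so it is a closed face. The same formula shows that $h$ is continuous and positive on it.

Conversely, let $F$ be such a face. Lemma \ref{faces} gives $H^F=H^F_0$, so $F$ is realizable by (2). For the estimate, assume that $\varepsilon<\min r$ and consider the non-empty open convex set
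\[
U=\{\phi\in C(X):c(r-\varepsilon)<\phi<c(\lambda r+\varepsilon)\}.
\]
We claim that $U$ meets $\cA_F$. If not, the Hahn--Banach theorem and \eqref{support} give a non-zero $m\in C^\ast(X)$ with
\[
\sup_{\phi\in U}m(\phi)\le\inf_{\phi\in\cA_F}m(\phi)=H^F_0(m).
\]
In particular $m\in\cC_F$, so $m^-$ is a multiple of a measure in $F$. The definitions of $c$ and $\lambda$ yield $h(m^-)\ge c\,m^-(r)$ and $h(m^+)\le c\lambda\,m^+(r)$. Hence
\[
\sup_{\phi\in U}m(\phi)=c\lambda\,m^+(r)-c\,m^-(r)+c\varepsilon\|m\|>h(m)=H^F_0(m),
\]
a contradiction. Take $\phi\in U\cap\cA_F$ and $\psi$ as in \eqref{exact}. For small $t>0$, the function $(1-t)\phi+t\psi$ lies in $U$ and satisfies \eqref{exact}. Dividing it by $c$ gives the required $\rho$.

Finally, suppose that $F\subset\MME(\rho)$, and let $\mu\in F$ satisfy $h(\mu)=c\,\mu(r)$. By \eqref{abramov},
\[
\frac{\htop(\Phi_r)}{\max(\rho/r)}\le\htop(\Phi_\rho)=\frac{h(\mu)}{\mu(\rho)}\le\frac{c}{\min(\rho/r)}.
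\]
This proves that $\lambda$ is optimal.
\end{proof}

\subsection{The transfinite condition cannot be avoided}
Let $\N=\{1,2,\dots\}$ and let $\mathcal S$ be the set of finite sequences in $\N$. For $s\in\mathcal S$ and $j\in\N$, the sequence $sj$ is a \emph{child} of $s$. A \emph{tree} is a non-empty subset of $\mathcal S$ closed under taking prefixes, and it is \emph{well-founded} if it has no infinite branch. The trees form a compact subset of $\{0,1\}^{\mathcal S}$. The set of well-founded trees is not analytic, and in particular not Borel \cite[Theorem 27.1]{Ke}.

Let $\Sigma=\{0,1\}^\Z$ and $\mathcal B=\{0\}\cup\{1/n:n\in\N\}$, and let the shift $\sigma$ act on $\cX=\Sigma\times\Sigma\times\mathcal B^\Z$. Write $\zero$ for the zero sequence. The subsystem $Y=\Sigma\times\{\zero\}\times\{\zero\}$ is a full shift. Its unique MME is $\mu_Y=\zeta\times\delta_\zero\times\delta_\zero$, where $\zeta$ is the uniform Bernoulli measure.

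\begin{thm}\label{trees}
To each tree $T$ one can associate a closed invariant set $X_T$ with $Y\subset X_T\subset\cX$ and entropy $\log4$, continuously in the Hausdorff metric, so that $\{\mu_Y\}$ is realizable over $X_T$ if and only if $T$ has an infinite branch. Consequently:
\begin{enumerate}
\item the finite entropy subsystems of $\cX$ which contain $Y$ and over which $\{\mu_Y\}$ is realizable do not form a Borel set;
\item for every countable ordinal $\alpha$, there is a system $X_T$ for which $H^{\{\mu_Y\}}_\alpha(0)=0$, although $\{\mu_Y\}$ is not realizable.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The construction.} Fix a bijection $n:\mathcal S\to\N$. For non-empty $s$, let $B_s$ be the word $10^{n(s)}$ and let $\theta_s=1/(n(s)+1)\le1/2$. Define words $w_s$ and numbers $e_s\in(0,\log2]$ for non-empty $s$ by
\[
w_{(j)}=B_{(j)},\quad w_{sj}=(w_s)^{|B_{sj}|}\,(B_{sj})^{n(s)|w_s|},\qquad e_{(j)}=\log2,\quad e_{sj}=\theta_se_s.
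\]
Let $O_s\subset\Sigma$ be the periodic orbit obtained by repeating $w_s$, and let $\nu_s$ be its invariant probability measure. The initial copies of $w_s$ fill a proportion $\theta_s$ of $w_{sj}$. As $j\to\infty$, their number tends to infinity and the density of ones in $B_{sj}$ tends to zero. Hence
\begin{equation}\label{converge}
\nu_{(j)}\to\delta_\zero,\qquad \nu_{sj}\to\theta_s\nu_s+(1-\theta_s)\delta_\zero\qquad(j\to\infty).
\end{equation}

For non-empty $u$, let $D_u$ be the set of $y\in\Sigma$ in which the word $B_u1$ starts at one of the coordinates $-n(u),\dots,0$. These sets are clopen and pairwise disjoint, and they do not contain $\zero$. The number $\nu_s(D_u)$ is the proportion of $w_s$ filled by the blocks $B_u$. Thus $\nu_u(D_u)\ge1/2$, and $\nu_{sj}(D_u)=\theta_s\nu_s(D_u)$ when $u$ is a prefix of $s$. It follows that
\begin{equation}\label{frequency}
2e_u\,\nu_s(D_u)\ge e_s\qquad\text{for every non-empty prefix $u$ of $s$.}
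\end{equation}

Choose a subshift $\Omega_s\subset\{0,1/n(s)\}^\Z$ with entropy $e_s$, for instance a copy of a $\beta$-shift, and let $\eta_s$ be an MME for it. Given a tree $T$, let $T^\ast$ consist of those $s\in\mathcal S$ for which some $u\in T$ of the same length has $u_i\le s_i$ for all $i$. This is a tree, and by K\"onig's lemma it is well-founded if $T$ is. Define
\[
W_T=(\Sigma\times\{\zero\})\cup\bigcup_{s\notin T^\ast}(O_s\times\Omega_s),\qquad X_T=\Sigma\times W_T.
\]
Every neighborhood of $\zero$ contains all but finitely many of the $\Omega_s$, and whether a given $s$ lies in $T^\ast$ depends on finitely many coordinates of $T$. So $X_T$ is closed and depends continuously on $T$. Every ergodic measure on $W_T$ is carried by one of the countably many pieces in its definition. Therefore $W_T$ has entropy $\log2$ and $X_T$ has entropy $\log4$.

Let $F=\{\mu_Y\}$. By Theorem \ref{main}(2) and Proposition \ref{duality}, $F$ is realizable over $X_T$ if and only if $\cA_F\subset C(X_T)$ is non-empty.

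\emph{Well-founded trees.} Suppose that $T$ is well-founded and $\phi\in\cA_F$. For an invariant probability measure $m$ on $W_T$, set $A(m)=(\zeta\times m)(\phi)-\log2$. The function $A$ is continuous and affine, with $A\ge h$ and $A(\delta_\zero\times\delta_\zero)=0$. We claim that
\begin{equation}\label{forced}
A(\nu_s\times\delta_\zero)\ge e_s\qquad\text{for all non-empty }s.
\end{equation}
If $s\notin T^\ast$, then no child of $s$ lies in $T^\ast$, so the measures $\nu_{sj}\times\eta_{sj}$ are carried by $W_T$. Since $\eta_{sj}\to\delta_\zero$, we get from \eqref{converge} that
\[
\theta_sA(\nu_s\times\delta_\zero)=\lim_{j\to\infty}A(\nu_{sj}\times\eta_{sj})\ge\theta_se_s.
\]
If $s\in T^\ast$ is non-empty and \eqref{forced} holds for all its children, then similarly
\[
\theta_sA(\nu_s\times\delta_\zero)=\lim_{j\to\infty}A(\nu_{sj}\times\delta_\zero)\ge\theta_se_s.
\]
So a sequence violating \eqref{forced} lies in $T^\ast$ and has a child violating \eqref{forced}. As $T^\ast$ has no infinite branch, the claim follows. In particular, $A(\nu_{(j)}\times\delta_\zero)\ge\log2$ for all $j$. But these numbers tend to $0$ by \eqref{converge}. Hence $\cA_F$ is empty.

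\emph{Trees with a branch.} Suppose that $(b_1,b_2,\dots)$ is a branch of $T$. Let $V$ be the set of non-empty sequences $u=(u_1,\dots,u_k)$ with $u_i\ge b_i$ for $i<k$ and $u_k<b_k$. Every $s\notin T^\ast$ has a prefix in $V$. Each sequence has only finitely many children in $V$, and $e_{sj}\le\theta_s\log2$ for non-empty $s$. So for every $\delta>0$, only finitely many $u\in V$ have $e_u>\delta$. Since the sets $D_u$ are clopen and disjoint, the function
\[
\xi=\sum_{u\in V}2e_u\mathbf 1_{D_u}
\]
is continuous on $\Sigma$. It is non-negative and vanishes at $\zero$. By \eqref{frequency}, $\nu_s(\xi)\ge e_s$ for all $s\notin T^\ast$.

Apply Lemma \ref{faces}(b) and Proposition \ref{duality} to the face $\{\delta_\zero\}$ of the full shift $\Sigma$. This gives $\xi_0\in C(\Sigma)$ with $\xi_0(\zero)=0$ and $\nu(\xi_0)\ge h(\nu)$ for all invariant $\nu$. Regard $\xi$ and $\xi_0$ as functions of the first coordinate on $W_T$. An ergodic measure $m$ on $\Sigma\times\{\zero\}$ has $h(m)\le m(\xi_0)$, and one on a piece $O_s\times\Omega_s$ has $h(m)\le e_s\le m(\xi)$. Both functions have non-negative integrals, so by ergodic decomposition $h(m)\le m(\xi_0+\xi)$ for every invariant probability measure $m$ on $W_T$. A measure on $X_T$ with marginal $m$ has entropy at most $\log2+h(m)$. Therefore $\phi(x,y,z)=\log2+\xi_0(y)+\xi(y)$ belongs to $\cA_F$.

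\emph{The consequences.} Statement (1) follows from the continuity of $T\mapsto X_T$. For (2), write $H^T_\alpha$ for the function $H^F_\alpha$ of the system $X_T$, extended by $-\infty$ to the standard Borel space $C^\ast(\cX)$. We check that
\[
E_\alpha=\{(T,m,t):H^T_\alpha(m)>t\}
\]
is analytic for every countable $\alpha$. The set $E_0$ is a projection of the Borel set defined by the conditions that $a,b\ge0$, that $\nu$ is an invariant probability measure carried by $X_T$, that $m=a\nu-b\mu_Y$, and that $ah(\nu)-b\log2>t$. Next, $(T,m,t)\in E_{\alpha+1}$ if and only if there are $t'>t$ and a sequence $m_k\to m$ with $(T,m_k,t')\in E_\alpha$ for all $k$. Convergence of a sequence is a Borel condition, since it amounts to boundedness in norm together with convergence on a countable dense set of functions. So $E_{\alpha+1}$ is analytic if $E_\alpha$ is. At limit ordinals we take countable unions.

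Trees with a branch satisfy $H^T_\alpha(0)=0$. If (2) failed for $\alpha$, then the well-founded trees would form the analytic set $\{T:(T,0,0)\in E_\alpha\}$, which is impossible.
\end{proof}

\subsection{Prescribing the flow}
The set $\MME(\rho)$ depends only on the integrals of $\rho$ with respect to invariant measures. The next theorem shows that these integrals can be kept fixed while the measurable cohomology class of $\rho$ is chosen freely, subject only to the necessary condition on averages.

\begin{thm}\label{cohomology}
Let $\rho_0$ be a roof function and let $\mu\in\M(f)$, not necessarily ergodic. Suppose that $g\in L^1(\mu)$ satisfies $\int_Eg\,d\mu=\int_E\rho_0\,d\mu$ for every invariant Borel set $E$. For every $\varepsilon>0$ there is a roof function $\rho$ with $\|\rho-\rho_0\|<\varepsilon$ such that
\begin{enumerate}
\item $\nu(\rho)=\nu(\rho_0)$ for all $\nu\in\M(f)$, and hence $\MME(\rho)=\MME(\rho_0)$;
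\item $g-\rho=w-w\circ f$ holds $\mu$-almost everywhere for a measurable function $w$.
\end{enumerate}
In particular, if $f$ is a homeomorphism and $g>0$, then $(\Phi_\rho,\tilde\mu)$ is isomorphic to the special flow over $(X,f,\mu)$ under $g$.
\end{thm}

\begin{proof}
We first show that for every $v\in C(X)$ and $\kappa>0$ there is $v'\in C(X)$ with
\begin{equation}\label{truncate}
\|v'-v'\circ f\|\le\kappa,\qquad \mu\{v'\ne v\}\le\frac1\kappa\int|v-v\circ f|\,d\mu.
\end{equation}
Define
\[
u=\sup_{n\ge0}(v\circ f^n-n\kappa),\qquad v'=\inf_{n\ge0}(u\circ f^n+n\kappa).
\]
Only the indices $n\le2\|v\|/\kappa$ matter, so $u$ and $v'$ are continuous. We have $u\circ f\le u+\kappa$, and this inequality passes to $v'$. The definition of $v'$ also gives $v'\le v'\circ f+\kappa$. This proves the first estimate.

Put $d=v-v\circ f$. If $u(x)\ne v(x)$, then $S_nd^-(x)>n\kappa$ for some $n\ge1$. Since $u=\max(v,u\circ f-\kappa)$ and $u\ge v$, we have $u-u\circ f\le d^+$. So if $v'(x)\ne u(x)$, then $S_nd^+(x)>n\kappa$ for some $n\ge1$. By the maximal ergodic inequality, these two events have measure at most $\mu(d^-)/\kappa$ and $\mu(d^+)/\kappa$. This proves \eqref{truncate}.

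Now let $q=g-\rho_0$. By the hypothesis and the ergodic theorem, $S_Nq/N\to0$ in $L^1(\mu)$. Each function $q-S_Nq/N$ has the form $v-v\circ f$ with $v\in L^1(\mu)$, and $C(X)$ is dense in $L^1(\mu)$. Hence $q$ is an $L^1$-limit of functions $v-v\circ f$ with $v$ continuous. Choose $\kappa_k>0$ with $\sum_{k\ge1}\kappa_k<\min(\varepsilon,\min\rho_0)$. Taking differences along a rapidly converging sequence, we find $v_k\in C(X)$ with
\[
q=\sum_{k\ge0}(v_k-v_k\circ f)\quad\text{almost everywhere},\qquad \int|v_k-v_k\circ f|\,d\mu\le\kappa_k^2\quad(k\ge1).
\]
For $k\ge1$, let $v_k'$ be given by \eqref{truncate} with $\kappa=\kappa_k$, and set
\[
\rho=\rho_0+\sum_{k\ge1}(v_k'-v_k'\circ f),\qquad w=v_0+\sum_{k\ge1}(v_k-v_k').
\]
The first series converges uniformly, so $\rho$ is a roof function within $\varepsilon$ of $\rho_0$ which satisfies (1). Since $\mu\{v_k\ne v_k'\}\le\kappa_k$, the Borel--Cantelli lemma shows that the second series has finitely many non-zero terms at almost every point. Subtracting the series for $\rho-\rho_0$ from the series for $q$ gives (2).
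\end{proof}

\section{MMEs for suspension flows over the full shift}\label{s.shift}

In this section $(\Sigma,\sigma)$ is the two-sided full shift on any finite alphabet with at least two symbols. Its entropy map is upper semi-continuous.

\subsection{Prescribed ergodic MMEs}

\begin{cor}\label{compact}
Let $L\subset\M(\sigma)$ be a non-empty compact set of ergodic measures. Then $L$ is the set of ergodic measures in $\MME(\rho)$ for some roof function $\rho$ if and only if $h|_L$ is continuous and positive. In particular, every ergodic measure with positive entropy lifts to the unique MME of some suspension flow.
\end{cor}

\begin{proof}
Necessity follows from \eqref{contact}. For sufficiency, let $F$ be the set of measures whose ergodic decomposition is carried by $L$. By uniqueness of the ergodic decomposition, $F$ is a face, and the barycenter map is a continuous bijection from the compact space of probability measures on $L$ onto $F$. It is therefore a homeomorphism. So $F$ is closed, and $h|_F$ is continuous and positive by \eqref{iota}. Now apply Theorem \ref{main}(3).
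\end{proof}

\subsection{Prescribed isomorphism types}
By an \emph{ergodic flow} we mean an ergodic measurable measure-preserving flow on a Lebesgue probability space. We use two representation theorems. Rudolph \cite{Ru} proved that if $p,q>0$ and $p/q$ is irrational, then every aperiodic ergodic flow is a special flow under a function taking only the values $p$ and $q$. By Abramov's formula, an ergodic flow of finite positive entropy is therefore a special flow over an ergodic automorphism whose entropy lies in any prescribed open subinterval of $(0,\infty)$.

The second theorem is due to Lind and Thouvenot \cite[Theorem 2]{LT}; see also \cite[Theorem 3]{QS2}. Let $Z_0$ be a mixing shift of finite type. Then every ergodic automorphism of a non-atomic Lebesgue space with entropy less than $\htop(Z_0)$ is isomorphic to $Z_0$ with some fully supported invariant measure.

\begin{lem}\label{sections}
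Let $r$ be a roof function on $\Sigma$, let $\Psi$ be an ergodic flow of finite positive entropy, and let $0<\delta<1$. There are infinitely many fully supported ergodic measures $\mu\in\M(\sigma)$ such that $h(\mu)/\mu(r)>(1-\delta)\htop(\Phi_r)$ and $\Psi$ is isomorphic to a special flow over $(\Sigma,\sigma,\mu)$.
\end{lem}

\begin{proof}
Replacing $r$ by $r'$ changes the quantity $h(\mu)/(\mu(r)\htop(\Phi_r))$ by a factor of at most $\max(r'/r)/\min(r'/r)$. After decreasing $\delta$, we may therefore assume that $r$ is locally constant and integer-valued. The discrete tower $Z=\{(x,i)\in\Sigma\times\Z:0\le i<r(x)\}$ is then conjugate to an irreducible shift of finite type with entropy $\htop(\Phi_r)$. If $d$ is its period, then $Z$ is also a tower of constant height $d$ over a mixing shift of finite type $Z_0$, and $\htop(Z_0)=d\,\htop(\Phi_r)$.

Fix an open interval $I$ contained in $((1-\delta)\htop(Z_0),\htop(Z_0))$. By the two theorems above, $\Psi$ is a special flow over $Z_0$ with a fully supported ergodic measure $\nu_0$ such that $h(\nu_0)\in I$. Let $\nu$ be the corresponding measure on $Z$, and let $\mu$ be its normalized restriction to $\Sigma\times\{0\}$. Then $\mu$ is ergodic and fully supported, and
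\[
h(\mu)/\mu(r)=h(\nu)=h(\nu_0)/d>(1-\delta)\htop(\Phi_r).
\]
Cutting the return time to $Z_0$ into $d$ equal parts represents $\Psi$ as a special flow over $(Z,\nu)$. Adding these times along the column above each $x\in\Sigma$ represents it over $(\Sigma,\sigma,\mu)$. Disjoint intervals $I$ give different measures $\mu$.
\end{proof}

\begin{cor}\label{universal}
Let $r$ be a roof function on $\Sigma$, and let $\Psi_1,\Psi_2,\dots$ be a non-empty finite or countable list of ergodic flows, each with entropy $\htop(\Phi_r)$. For every $\varepsilon>0$ there is a roof function $\rho$ with $\|\rho-r\|<\varepsilon$ whose ergodic MMEs can be listed without repetition as $\tilde\mu_1,\tilde\mu_2,\dots$, one for each $\Psi_n$, so that each $\tilde\mu_n$ is fully supported and $(\Phi_\rho,\tilde\mu_n)$ is isomorphic to $\Psi_n$.
\end{cor}

\begin{proof}
Let $c_0=\htop(\Phi_r)$ and fix a small $\delta>0$. Lemma \ref{sections}, applied to $r$ and $\Psi_1$, gives a measure $\mu_1$ with $h(\mu_1)>(1-\delta)c_0\,\mu_1(r)$. By Corollary \ref{compact}, there is a roof function $r_1$ with $\MME(r_1)=\{\mu_1\}$. If $h(\nu_k)/\nu_k(r_1)\to\htop(\Phi_{r_1})$, then upper semi-continuity forces $\nu_k\to\mu_1$, and hence also $h(\nu_k)\to h(\mu_1)$. We apply Lemma \ref{sections} to $r_1$ and $\Psi_n$ for $n\ge2$, with sufficiently small errors. This yields distinct fully supported ergodic measures $\mu_n$ such that
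\begin{itemize}
\item $\Psi_n$ is the special flow over $(\Sigma,\sigma,\mu_n)$ under a positive $g_n\in L^1(\mu_n)$;
\item $h(\mu_n)>(1-\delta)c_0\,\mu_n(r)$;
\item if the list is infinite, then $\mu_n\to\mu_1$ and $h(\mu_n)\to h(\mu_1)$.
\end{itemize}
As in the proof of Corollary \ref{compact}, the countable convex combinations of the $\mu_n$ form a closed face $F$ on which $h$ is continuous and positive. The constant $c$ of Theorem \ref{main}(3) satisfies $(1-\delta)c_0\le c\le c_0$. Multiplying the roof function given there by $c/c_0$, we obtain $\rho_0$ with
\[
\MME(\rho_0)=F,\qquad \htop(\Phi_{\rho_0})=c_0,\qquad (1-\delta)r-\delta<\rho_0<r+\delta.
\]
For small $\delta$ we have $\|\rho_0-r\|<\varepsilon/2$.

By Abramov's formula and \eqref{contact}, $\mu_n(g_n)=h(\mu_n)/c_0=\mu_n(\rho_0)$. Let $\mu$ be a convex combination of all the $\mu_n$ with positive weights. Since the $\mu_n$ are mutually singular, there is a function $g$ which equals $g_n$ almost everywhere with respect to $\mu_n$, for every $n$. Then $g\in L^1(\mu)$, and $g$ and $\rho_0$ have the same $\mu$-integral over every invariant set. Theorem \ref{cohomology} gives $\rho$ with $\|\rho-\rho_0\|<\varepsilon/2$ and $\MME(\rho)=F$, such that $g_n-\rho$ is a measurable coboundary for each $\mu_n$. By \S\ref{s.flows}, $(\Phi_\rho,\tilde\mu_n)$ is isomorphic to $\Psi_n$.
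\end{proof}

Taking $r$ constant, we see that a non-empty finite or countable list of ergodic flows is the list of ergodic MMEs of a suspension flow over $\Sigma$ if and only if its members share the same finite positive entropy. Moreover, for each $k\in\{1,2,\dots,\aleph_0\}$, the roof functions with exactly $k$ ergodic MMEs, all fully supported, are dense among all roof functions.

\end{document}
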